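\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\Re{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Gaps between the norms of roots of sparse polynomials]{Gaps between the norms of roots of sparse polynomials and Rullg{\aa}rd's connectivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rullg{\aa}rd asked whether the polynomials with a given support whose amoeba has a complement component of a given order form a connected set. In one variable this is known for trinomials. We show that it fails for polynomials with four terms, and we determine the order of magnitude of the failure. For univariate supports with $t\ge4$ terms and degree at most $d$, the largest total number of components of these sets has order exactly $d^{2t-4}$. For explicit supports, most of the individual sets have on the order of $d^{2t-5}$ components.
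\end{abstract}

\maketitle
\parskip=1ex
\parindent0pt

\section{Introduction}\label{sec:intro}

A theorem of Bohl from 1908 counts the roots of a trinomial
\[
z^d+pz^n+q
\]
in a disk about the origin. The answer is the number of integers in an interval, which is read off from the arguments of $p$ and $q$ and from a triangle formed by the norms of the three terms~\cite{Bohl}. Theobald and de Wolff used this result to describe the trinomials whose $\alpha$th and $(\alpha+1)$st roots, ordered by norm, have different norms. They showed in particular that these trinomials form a connected set~\cite{TdW16}.

The same question can be asked for any support. Let $A\subset\ZZ$ be a finite set with $\min A=0$ and $\max A=d$, and let $\CC_*^A$ be the space of polynomials with support $A$. Order the roots of $f\in\CC_*^A$ so that $|z_1|\le\dots\le|z_d|$, and put $|z_0|=0$ and $|z_{d+1}|=\infty$. For $0\le\alpha\le d$, set
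\begin{equation}\label{eq:U}
U_\alpha^A:=\bigl\{f\in\CC_*^A\;\big|\;|z_\alpha|<|z_{\alpha+1}|\bigr\}.
\end{equation}
This is the set of polynomials whose amoeba has a complement component of order $\alpha$ in the sense of~\cite{FPT}, and in that form the definition applies in any number of variables. The study of these sets was proposed by Gelfand, Kapranov, and Zelevinsky~\cite[p.~198]{GKZ}. Rullg{\aa}rd showed that they are open and semialgebraic, and asked whether they are connected~\cite{Rul}. An affirmative answer is called \emph{Rullg{\aa}rd's connectivity conjecture} in~\cite{FdW}. Besides trinomials, it is known to hold when $A$ consists of the vertices of a simplex and one interior point~\cite{TdW13}. The extension of the trinomial results to other univariate supports is left open in~\cite{TdW16}.

In this paper we show that connectivity fails as soon as there are four terms. The set
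\[
U_4^{\{0,1,2,6\}}
\]
is already disconnected, see Example~\ref{ex:sextic}. Our main result gives the order of magnitude of the number $b_0$ of components. For each $t\ge4$ there are positive constants $c$ and $C$ such that, for all large $d$,
\begin{equation}\label{eq:main}
c\,d^{2t-4}\ \le\ \max_{|A|=t,\ \max A\le d}\ \ \sum_\alpha b_0(U_\alpha^A)\ \le\ C\,d^{2t-4},
\end{equation}
see Corollary~\ref{cor:main}. For $t=3$ the sum is at most $d+1$ by~\cite{TdW16}, whereas for $t=4$ it can have order $d^4$. In particular, the number of components of $U_\alpha^A$ admits no bound in terms of the number of monomials alone.

The lower bound is attained by supports $B\cup\{d\}$, where $B$ is a fixed set that generates $\ZZ$ and is not an interval of integers. We show in Theorem~\ref{thm:lower} that every order $\alpha$ with $\alpha/d$ bounded away from $0$ and $1$ then gives at least $c\,d^{2t-5}$ components. To tell them apart, we write a polynomial as $z^d-g(z)$ with $n=\deg g$ fixed, and cut the unit circle at the points where $|g|=1$. Comparing the norms of two parts of a function in this way is classical. It underlies Bohl's theorem and the stability analysis of delay equations~\cite{CvdD}. Our observation concerns the case of $2n$ cutting points, the largest number possible. Each arc then carries an integer, and under a mild condition no arc can disappear along a path of polynomials without roots on the circle. The cyclic sequence of these integers is therefore an invariant of the component (Theorem~\ref{thm:rigid}).

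The upper bound holds for all supports (Theorem~\ref{thm:upper}). It rests on the spectral sequence of Gabrielov, Vorobjov, and Zell~\cite{GVZ} and the multi-degree bounds of Basu and Rizzie~\cite{BR}. We apply these after dividing by the rotations of the variable $z$, which is what yields the correct exponent.

\subsection*{Outline}
In \S\ref{sec:disk}, we restate the problem in terms of the number of roots in the unit disk. The invariant is constructed in \S\ref{sec:pattern}, and it is used in \S\ref{sec:lower} to prove the lower bound, with a consequence in several variables. In \S\ref{sec:upper}, we prove the upper bound. Finally, \S\ref{sec:example} treats the supports $\{0,1,\dots,n,d\}$ and contains the sextic example.

\section{Gaps and roots in the unit disk}\label{sec:disk}

This section contains two elementary lemmas. Let $\TT$ be the unit circle, and define
\[
V_\alpha^A:=\{f\in\CC_*^A\mid f\text{ has no root on $\TT$ and exactly $\alpha$ roots in the open unit disk}\}.
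\]
Roots are always counted with multiplicity. The sets $V_\alpha^A$ and $U_\alpha^A$ are open, so their connected components are path connected.

\begin{lem}\label{lem:UV}
The inclusion $V_\alpha^A\subseteq U_\alpha^A$ induces a bijection on connected components.
\end{lem}

\begin{proof}
Choose a continuous function $r$ on $U_\alpha^A$ with $|z_\alpha|<r(f)<|z_{\alpha+1}|$. For instance, take $r=|z_\alpha z_{\alpha+1}|^{1/2}$ if $0<\alpha<d$, and $r=|z_1|/2$ or $r=2|z_d|$ in the two remaining cases. The homotopy $f\mapsto f(r(f)^s z)$, $0\le s\le1$, moves $U_\alpha^A$ into $V_\alpha^A$ within $U_\alpha^A$, and it maps $V_\alpha^A$ to itself for all $s$. Thus the inclusion is a homotopy equivalence.
\end{proof}

\begin{lem}\label{lem:generic}
If $\gcd(A)=1$, then the polynomials whose $d$ roots have pairwise distinct norms are dense in $\CC_*^A$.
\end{lem}

\begin{proof}
Polynomials with simple roots are dense. Near such a polynomial $f=\sum c_az^a$, the roots are holomorphic functions of the coefficients. If the assertion fails, then two of these functions, say $x$ and $y$, have the same norm on an open set. Hence $y=\zeta x$ there for a constant $\zeta\ne1$. Differentiating with respect to $c_a$ gives $y^a/f'(y)=\zeta x^a/f'(x)$, so $\zeta^a$ does not depend on $a\in A$. Since $0\in A$ and $\gcd(A)=1$, this forces $\zeta=1$, a contradiction.
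\end{proof}

\section{The pattern of a lacunary polynomial}\label{sec:pattern}

This section contains our main tool, Theorem~\ref{thm:rigid}. Fix integers $1\le n<d$, and let
\[
W_{n,d}:=\{f=z^d-g\mid \deg g\le n\text{ and $f$ has no root on }\TT\}.
\]
Here any coefficient of $g$ may vanish. If $A\subseteq\{0,\dots,n\}\cup\{d\}$, then division by the leading coefficient maps $V_\alpha^A$ continuously to $W_{n,d}$. Hence monic elements of $V_\alpha^A$ that lie in different components of $W_{n,d}$ lie in different components of $V_\alpha^A$.

Let $\bar g$ be the polynomial whose coefficients are conjugate to those of $g$, and set
\[
T_g(z):=g(z)\,\bar g(1/z)-1 .
\]
On $\TT$ we have $T_g=|g|^2-1$, and $z^nT_g$ is a polynomial of degree at most $2n$.

\begin{dfn}\label{def:saturated}
A polynomial $g$ of degree at most $n$ is \emph{saturated} if $T_g$ is not identically zero and has $2n$ distinct zeros on $\TT$. These zeros cut $\TT$ into $2n$ open arcs. An arc is \emph{low} if $|g|<1$ on it, and \emph{high} if $|g|>1$ on it.
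\end{dfn}

If $g$ is saturated, then $z^nT_g$ has degree $2n$ and its roots are simple. It follows that $\deg g=n$, that $g(0)\neq0$, and that low and high arcs alternate. Being saturated is an open condition, and the endpoints of the arcs depend smoothly on $g$. We first show that each low arc has a root of $g$ attached to it.

\begin{lem}\label{lem:label}
The roots of a saturated polynomial $g$ are simple. They can be labeled as $\zeta_I$, where $I$ runs through the low arcs, so that $\zeta_I$ depends continuously on $g$ and lies on $\TT$ only if it lies in $I$.
\end{lem}

\begin{proof}
Write $T=T_g$. By Rolle's theorem, each of the $2n$ arcs contains a critical point of $T$. As $z^{n+1}T'$ has degree $2n$, there is exactly one in each arc, it is simple, and there are no others in $\CC_*$. Let $\mu_I$ be the critical point in the low arc $I$, and set $m_I:=-T(\mu_I)\in(0,1]$. For $0\le\lambda\le1$, let $P_\lambda$ be the monic multiple of $z^n(T+\lambda)$. The only multiple roots that occur in this family are the points $\mu_I$ at $\lambda=m_I$, and they are exactly double.

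Factor $P_0=\prod_I Q_{I,0}$, where $Q_{I,0}$ is the monic quadratic whose roots are the endpoints of $I$. A factorization into pairwise coprime monic factors extends uniquely and continuously to nearby polynomials. We claim that this one continues to a coprime factorization $P_\lambda=\prod_IQ_{I,\lambda}$ for all $\lambda\in[0,1]$. Suppose that it has been continued to $[0,\lambda_0)$. The factors have limits at $\lambda_0$, since the roots do. If two of the limits shared a root, this root would be $\mu_I$ for some $I$ with $m_I=\lambda_0$. For $\lambda<m_I$, however, the roots of $Q_{I,\lambda}$ are the two solutions of $T=-\lambda$ in the closure of $I$, and both tend to $\mu_I$. Since $\mu_I$ is only a double root of $P_{\lambda_0}$, no other factor vanishes there. Thus the limits are coprime, and the claim follows.

By uniqueness of the continuation, $Q_{I,1}$ depends continuously on $g$, and its set of roots is invariant under $z\mapsto1/\bar z$. Now $P_1$ is a constant multiple of $z^ng(z)\bar g(1/z)$. If $Q_{I,1}$ has a root on $\TT$, then this is a zero of $|g|^2$, so it equals $\mu_J$ for a low arc $J$ with $m_J=1$. Both roots of $Q_{J,1}$ then equal $\mu_J$, so $J=I$, and $\mu_I$ is a simple root of $g$. Otherwise the roots of $Q_{I,1}$ form a pair $\zeta,1/\bar\zeta$ of simple roots of $P_1$, and exactly one of them is a root of $g$. In both cases $Q_{I,1}$ has exactly one root $\zeta_I$ in common with $g$. These $n$ roots are distinct, and they have the stated properties.
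\end{proof}

Now let $f=z^d-g\in W_{n,d}$ with $g$ saturated, and put $u:=z^d/g$. At an endpoint $e$ of an arc, we have $|u(e)|=1$ and $u(e)\ne1$. Thus
\[
u(e)=e^{i\psi(e)}\qquad\text{for a unique }\psi(e)\in(0,2\pi).
\]
All arcs are oriented counterclockwise, and $|J|$ denotes the length of an arc $J$. For $\zeta$ outside the closure of $J$, let $\omega_J(\zeta)$ be the variation of $\arg(z-\zeta)$ along $J$. Define
\begin{equation}\label{eq:Theta}
\Theta(J):=
\begin{cases}
\ \sum_{I}\omega_J(\zeta_I)&\text{if $J$ is high},\\[1ex]
\ \sum_{I\ne J}\omega_J(\zeta_I)-\omega_{\TT\setminus J}(\zeta_J)&\text{if $J$ is low}.
\end{cases}
\end{equation}
By Lemma~\ref{lem:label}, every term is defined and depends continuously on $g$, even when a root of $g$ crosses $\TT$. Suppose that $g$ has no root in $J$, and let $\Delta_J$ be the variation of $\arg g$ along $J$. Then
\begin{equation}\label{eq:ThetaDelta}
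\Theta(J)=
\begin{cases}
\Delta_J-2\pi&\text{if $J$ is low and $|\zeta_J|<1$},\\
\Delta_J&\text{otherwise}.
\end{cases}
\end{equation}

\begin{dfn}\label{def:pattern}
For an arc $J$ of $g$ with initial point $e$ and terminal point $e'$, set
\begin{equation}\label{eq:nu}
\nu(J):=\frac1{2\pi}\bigl(d\,|J|-\Theta(J)-\psi(e')+\psi(e)\bigr).
\end{equation}
The \emph{pattern} of $f$ is the cyclic sequence of the $2n$ numbers $\nu(J)$, each marked as low or high.
\end{dfn}

\begin{lem}\label{lem:nu}
The numbers $\nu(J)$ are integers, they are locally constant in $f$, and
\begin{equation}\label{eq:approx}
\Bigl|\,\nu(J)-\frac{d\,|J|}{2\pi}\Bigr|\le n+1 .
\end{equation}
The number of roots of $f$ in the unit disk is the sum of $\nu(I)$ over the low arcs $I$.
\end{lem}

\begin{proof}
We have $e^{i\Theta(J)}=g(e')/g(e)$, so $\nu(J)$ is an integer. It is continuous in $f$, hence locally constant. Each of the $n$ terms in~\eqref{eq:Theta} is at most $2\pi$ in absolute value, which gives~\eqref{eq:approx}.

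For the last assertion, we may perturb $g$ so that it has no root on $\TT$. Let $k$ be its number of roots in the disk. Since $f=g\,(u-1)$, we must compute the winding number of $u-1$. On a high arc $|u|<1$, so $u-1$ stays in the left half-plane. At an endpoint its argument is $(\pi+\psi)/2$, and so its variation is $\frac12(\psi(e')-\psi(e))$. On a low arc, write $u-1=u\,(1-1/u)$. The second factor stays in the right half-plane and has argument $(\pi-\psi)/2$ at an endpoint. The variation of $\arg(u-1)$ along a low arc $I$ is therefore
\[
d\,|I|-\Delta_I-\tfrac12\bigl(\psi(e')-\psi(e)\bigr).
\]
The differences $\psi(e')-\psi(e)$ sum to zero over all arcs. Hence the total variation is
\[
\sum_{I\text{ low}}\bigl(d\,|I|-\Delta_I-\psi(e')+\psi(e)\bigr)=2\pi\Bigl(\,\sum_{I\text{ low}}\nu(I)-k\Bigr),
\]
by~\eqref{eq:ThetaDelta}. Adding the winding number $k$ of $g$ completes the proof.
\end{proof}

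\begin{thm}\label{thm:rigid}
Let $f_0=z^d-g_0\in W_{n,d}$ with $g_0$ saturated. Suppose that $\nu\ge2$ on every low arc and $\nu\ge1$ on every high arc. Then for each $f=z^d-g$ in the connected component of $W_{n,d}$ containing $f_0$, the polynomial $g$ is saturated and $f$ has the same pattern as $f_0$.
\end{thm}

\begin{proof}
Let $f_s=z^d-g_s$, $0\le s\le1$, be a path in $W_{n,d}$. By Lemma~\ref{lem:nu}, it is enough to show that every $g_s$ is saturated. Suppose not, and let $s_*>0$ be the first parameter at which this fails.

The function $T_{g_{s_*}}$ is not identically zero. Otherwise $|g_{s_*}|=1$ on $\TT$, so $g_{s_*}=\gamma z^k$ with $|\gamma|=1$ and $k<d$, and $f_{s_*}$ would have roots on $\TT$. Thus $T_{g_{s_*}}$ has finitely many zeros. As $s$ increases to $s_*$, the limit set of each endpoint is connected and consists of such zeros, so each endpoint converges. The $2n$ limits are not all distinct, because $g_{s_*}$ is not saturated. Hence some arc $J=J_s$ shrinks to a point $e_*$ with $|g_{s_*}(e_*)|=1$.

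Near $(s_*,e_*)$, the function $g_s(z)$ is continuous and nonzero, and $z^d/g_s(z)$ stays away from $1$. It follows that $|J|$, $\Delta_J$, and $\psi(e')-\psi(e)$ all tend to zero. By~\eqref{eq:ThetaDelta} and~\eqref{eq:nu}, the constant integer $\nu(J)$ equals $0$ if $J$ is high, and equals $0$ or $1$ if $J$ is low. This contradicts the hypothesis.
\end{proof}

\section{The lower bound}\label{sec:lower}

Throughout this section, $B$ is a set of integers with
\begin{equation}\label{eq:B}
\min B=0,\qquad\max B=n,\qquad\gcd(B)=1,\qquad B\ne\{0,1,\dots,n\}.
\end{equation}
We write $|B|=t-1$, so that $t\ge4$. An example for each $t\geq 4$ is $B=\{0,1,\dots,t-3\}\cup\{t-1\}$. Let $\CC^B$ denote the space of polynomials with support contained in $B$, viewed as a real vector space of dimension $2t-2$.

By~\eqref{eq:approx}, the pattern records the lengths of the arcs up to an error of order $1/d$. To count patterns, we must therefore determine how many of these lengths can vary independently. The missing exponent in $B$ enters through the following lemma.

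\begin{lem}\label{lem:phase}
For all $g\in\CC^B$ outside a proper real algebraic subset, the only $h\in\CC^B$ for which $\Re(\overline{g(z)}\,h(z))$ is constant on $\TT$ are the real multiples of $ig$.
\end{lem}

\begin{proof}
The condition on $h$ is a system of real linear equations, with coefficients linear in $g$, that has the solution $ig$. It thus suffices to find one $g\ne0$ with no further solutions. Let $B'=B\setminus\{0\}$, and take $g=1+\varepsilon\sum_{b\in B'}z^b$ with $\varepsilon>0$ small. Let $h=\sum h_bz^b$ be a solution. After subtracting a real multiple of $ig$, we may assume that $h_0$ is real. For $m>0$, set
\[
S_m:=\sum_{b,b'\in B',\ b-b'=m}\bigl(h_b+\overline{h_{b'}}\bigr).
\]
The vanishing of the $m$th Fourier coefficient of $\Re(\bar gh)$ reads
\[
h_m+\varepsilon h_0+\varepsilon S_m=0\quad\text{if }m\in B',\qquad\qquad S_m=0\quad\text{if }m\notin B'.
\]
The first set of equations gives $h_b=-\varepsilon h_0+O(\varepsilon^2|h_0|)$ for all $b\in B'$.

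Some positive difference $m$ of two elements of $B$ lies outside $B$. Otherwise the Euclidean algorithm would give $1\in B$, and then $B=\{0,\dots,n\}$. For this $m$, the sum $S_m$ has $k\ge1$ terms, and
\[
0=S_m=-2k\varepsilon h_0+O(\varepsilon^2|h_0|).
\]
For small $\varepsilon$ this forces $h_0=0$, and hence $h=0$.
\end{proof}

Call $g$ \emph{generic} if it satisfies the conclusion of Lemma~\ref{lem:phase} and has support exactly $B$. The generic polynomials are dense in $\CC^B$, and they are stable under multiplication by positive constants. Near a saturated polynomial we may number the arcs consecutively, starting with a low one. This defines smooth maps
\[
\Lambda(g):=\bigl(|J_1|,\dots,|J_{2n}|\bigr)\qquad\text{and}\qquad\sigma(g):=\frac1{2\pi}\sum_{I\text{ low}}|I| .
\]
Since the zeros of $T_g$ are simple, $\lambda\mapsto\sigma(\lambda g)$ has negative derivative at $\lambda=1$.

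\begin{lem}\label{lem:rank}
At a generic saturated $g\in\CC^B$, the differential of $\Lambda$ has rank at least $2t-4$.
\end{lem}

\begin{proof}
Let $h\in\CC^B$ lie in the kernel, so that all endpoints have the same angular velocity in the direction $h$. The vector $izg'\in\CC^B$ generates the rotations of $z$. After adding a real multiple of it to $h$, we may assume that the endpoints are stationary. The variation $2\Re(\bar gh)$ of $T_g$ then vanishes at the $2n$ zeros of $T_g$. As it is a real trigonometric polynomial of degree at most $n$, it equals $\kappa\,T_g$ for some real $\kappa$. This means that
\[
2\Re\bigl(\bar g\,(h-\tfrac\kappa2g)\bigr)=-\kappa\quad\text{on }\TT .
\]
By genericity, $h-\frac\kappa2g$ is a real multiple of $ig$, and then the left side vanishes, so $\kappa=0$. Thus the kernel lies in the real span of $ig$ and $izg'$.
\end{proof}

\begin{thm}\label{thm:lower}
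Let $B$ satisfy~\eqref{eq:B}, let $t=|B|+1$, and let $0<\delta<1/2$. There is a constant $c>0$ such that for all sufficiently large $d$ and all integers $\alpha$ with $\delta d\le\alpha\le(1-\delta)d$,
\[
b_0\bigl(U_\alpha^{B\cup\{d\}}\bigr)\ \ge\ c\,d^{2t-5}.
\]
\end{thm}

\begin{proof}
Write $A=B\cup\{d\}$. By compactness, it suffices to fix $\sigma_0\in(0,1)$ and to prove the bound for $|\alpha/d-\sigma_0|\le\kappa$, with some $\kappa>0$ depending on $\sigma_0$. Implied constants below do not depend on $d$ or $\alpha$.

We first choose a family of polynomials. For $\lambda>1/2$, the binomial $\lambda(1+z^n)$ is saturated, and its value of $\sigma$ is $\frac2\pi\arcsin\frac1{2\lambda}$. This takes every value in $(0,1)$. After a small perturbation and a rescaling, we obtain a generic saturated $g_0\in\CC^B$ with $\sigma(g_0)=\sigma_0$. The differential of $\Lambda$ at $g_0$ has rank at least $2t-4$, and it does not vanish on the vector $g_0$. Hence there are a closed ball $D$ about $g_0$ in a real affine subspace of dimension $2t-5$, and a number $\eta>0$, such that
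\begin{equation}\label{eq:embedding}
D\times[1-\eta,1+\eta]\longrightarrow\RR^{2n},\qquad(g,\lambda)\longmapsto\Lambda(\lambda g),
\end{equation}
is a bi-Lipschitz embedding. We take $D$ and $\eta$ so small that all the $\lambda g$ lie in an open ball of saturated polynomials with support $B$, on which the numbering of the arcs is fixed. Shrinking $D$ further, we can find $\kappa>0$ with
\begin{equation}\label{eq:bracket}
\sigma((1+\eta)g)<\sigma_0-2\kappa\qquad\text{and}\qquad\sigma((1-\eta)g)>\sigma_0+2\kappa\qquad\text{for all }g\in D .
\end{equation}

Next, we attach an element of $V_\alpha^A$ to each $g\in D$. By Lemma~\ref{lem:generic}, there is a $g_*\in\CC^B$ within distance $1/d$ of $g$ such that the roots of $f_*=z^d-g_*$ have distinct norms. For $\lambda\in[1-\eta,1+\eta]$, put $r=\lambda^{-1/d}=1+O(1/d)$, and consider
\[
r^{-d}f_*(rz)=z^d-g_\lambda(z),\qquad g_\lambda(z):=\lambda\,g_*(rz)=\lambda g(z)+O(1/d).
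\]
For large $d$, the polynomial $g_\lambda$ is saturated and has support $B$. By Lemma~\ref{lem:nu}, if $f_*$ has no root of norm $r$, then it has $d\,\sigma(\lambda g)+O(1)$ roots of norm less than $r$. By~\eqref{eq:bracket}, this number is less than $\alpha$ for $\lambda$ near $1+\eta$, and greater than $\alpha$ for $\lambda$ near $1-\eta$. The roots have distinct norms, so the number changes by one at a time. Thus there is a $\lambda=\lambda(g)$ for which
\[
f_g:=z^d-g_{\lambda}\in V_\alpha^A .
\]

By~\eqref{eq:approx}, the numbered pattern of $f_g$ satisfies
\begin{equation}\label{eq:patternapprox}
\bigl(\nu(J_1),\dots,\nu(J_{2n})\bigr)=\frac d{2\pi}\,\Lambda\bigl(\lambda(g)\,g\bigr)+O(1).
\end{equation}
For large $d$ all entries are at least $2$, so Theorem~\ref{thm:rigid} applies to $f_g$. If $f_g$ and $f_{g'}$ have the same numbered pattern, then~\eqref{eq:patternapprox} and the bi-Lipschitz property of~\eqref{eq:embedding} give $\|g-g'\|\le C/d$ for a constant $C$.

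Finally, $D$ contains at least $c'd^{2t-5}$ points at mutual distances greater than $C/d$, for some $c'>0$. The corresponding polynomials $f_g$ have distinct numbered patterns. A cyclic pattern has at most $n$ numberings that start with a low arc. By Theorem~\ref{thm:rigid}, the $f_g$ therefore meet at least $c'd^{2t-5}/n$ components of $V_\alpha^A$. Lemma~\ref{lem:UV} completes the proof.
\end{proof}

The result carries over to amoebas in any number $N$ of variables. There, a point in the complement of the amoeba has order $\beta\in\ZZ^N$ if $\beta$ lists the winding numbers of the polynomial on the torus lying over that point~\cite{FPT}.

\begin{cor}\label{cor:several}
For every $N\ge1$, the number of components of $U_\beta^{A'}$ is unbounded as $A'$ ranges over the subsets of $\ZZ^N$ with $N+3$ elements and full-dimensional convex hull, and $\beta$ ranges over $\ZZ^N$.
\end{cor}

\begin{proof}
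Let $A=\{0,1,3,d\}$, and let $A'$ be the support of $F=f(z_1)+c_2z_2+\dots+c_Nz_N$ for $f\in\CC_*^A$. The polynomial $F$ is zero-free on a torus, with winding number zero in each of $z_2,\dots,z_N$, exactly when $|f(z_1)|>\sum_{j\ge2}|c_jz_j|$ on that torus. Its winding number in $z_1$ is then that of $f$. Hence $U^{A'}_{(\alpha,0,\dots,0)}=U_\alpha^A\times\CC_*^{N-1}$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now show that the exponents in \S\ref{sec:lower} cannot be improved. Homology and cohomology have coefficients in $\ZZ/2$, and $b_k$ denotes the $k$th Betti number. We use two results from real algebraic geometry.

\begin{thm}[\cite{GVZ}]\label{thm:GVZ}
Let $Y\to X$ be a continuous semialgebraic surjection of compact semialgebraic sets, and let $Y_p=Y\times_X\dots\times_XY$ be the fiber product with $p+1$ factors. Then
\[
b_k(X)\le\sum_{p+q=k}b_q(Y_p).
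\]
\end{thm}

\begin{thm}[\cite{BR}]\label{thm:BR}
Let $S\subseteq\RR^{k_1}\times\dots\times\RR^{k_l}$ be obtained by finite unions and intersections from the sets $\{P=0\}$, $\{P\ge0\}$, and $\{P\le0\}$, where $P$ ranges over $s$ real polynomials. Suppose that each $P$ has degree at most $d_j$ in the $j$th block of variables, where $d_j\ge2$. Then the sum of the Betti numbers of $S$ is at most $C\,d_1^{k_1}\cdots d_l^{k_l}$, where $C$ depends only on $s$ and $k_1+\dots+k_l$.
\end{thm}

\begin{thm}\label{thm:upper}
For each $t\ge3$ there is a constant $C$ such that every $A\subset\ZZ$ with $|A|=t$, $\min A=0$, and $\max A=d$ satisfies
\[
\sum_{\alpha=0}^db_0(U_\alpha^A)\ \le\ C\,d^{2t-4}.
\]
\end{thm}

\begin{proof}
If $\gcd(A)=k>1$, then $U_\alpha^A$ is empty unless $k$ divides $\alpha$, in which case it is isomorphic to $U_{\alpha/k}^{A/k}$. We may thus assume that $\gcd(A)=1$. By Lemma~\ref{lem:UV}, the sum to be bounded is the number of components of the set of $f\in\CC_*^A$ with no root on $\TT$.

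Normalize the constant term to be $1$, and let $\TT$ act on the remaining coefficients by $f(z)\mapsto f(\omega z)$. This action is free, because $\gcd(A)=1$. A monomial change of coordinates identifies the quotient with the semialgebraic manifold
\[
M=\RR_{>0}^{t-1}\times\TT^{t-2},\qquad m:=\dim M=2t-3,
\]
where the first factor records the norms $|c_a|$. Let $X\subseteq M$ be the closed set of orbits of polynomials with a root on $\TT$. The groups by which we have divided are connected, so we must bound $b_0(M\setminus X)$.

Let $M_R\subset M$ be given by $R^{-1}\le|c_a|\le R$ for all $a\neq 0$. Choose $R$ so large that the interior of $M_R$ meets each of the finitely many components of $M\setminus X$. Set $X_R=X\cap M_R$ and $X_R'=X\cap\partial M_R$. The complement of $X_R\cup\partial M_R$ in $M_R$ is an $m$-manifold without boundary, and $H^m(M_R)=0$. Poincar\'e duality, the exact sequence of a pair, and the Mayer--Vietoris sequence now give
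\begin{equation}\label{eq:duality}
\begin{aligned}
b_0(M\setminus X)&\le\dim H^m(M_R,\,X_R\cup\partial M_R)\le b_{m-1}(X_R\cup\partial M_R)\\
&\le b_{m-1}(X_R)+b_{m-1}(\partial M_R)+b_{m-2}(X_R').
\end{aligned}
\end{equation}
The boundary $\partial M_R$ is the product of a sphere and a torus, so the middle term depends only on $t$.

Let $Y$ be the compact set of normalized polynomials with $R^{-1}\le|c_a|\le R$ and $f(1)=0$. It maps onto $X_R$. Since the action of $\TT$ is free, the fiber products of this map are
\[
Y_p\cong\bigl\{(f,\omega_1,\dots,\omega_p)\in Y\times\TT^p\;\big|\;f(\omega_1)=\dots=f(\omega_p)=0\bigr\}.
\]
Note that only $p$ circle variables occur, although there are $p+1$ factors.

Cover $\TT$ by the two closed half circles $\omega=\pm(1+is)/(1-is)$, where $-1\le s\le1$. This covers $Y_p$ by $2^p$ closed pieces. Each piece is a subset of $\RR^{2t-2}\times[-1,1]^p$, defined by the conditions on $Y$ and by the real and imaginary parts of
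\[
\sum_{a\in A}c_a\,(\pm1)^a(1+is_j)^a(1-is_j)^{d-a}=0,\qquad j=1,\dots,p .
\]
An intersection of pieces is defined in the same way, with some additional equations $s_j^2=1$. All these polynomials have degree at most $2$ in the real and imaginary parts of the coefficients $c_a$, and degree at most $d$ in each $s_j$. By Theorem~\ref{thm:BR} and the Mayer--Vietoris inequalities, the sum of the Betti numbers of $Y_p$ is $O(d^p)$, with a constant depending only on $t$ and $p$. Theorem~\ref{thm:GVZ} then gives
\[
b_{m-1}(X_R)=O(d^{m-1}).
\]
To treat $X_R'$, add to the definition of $Y$ the condition that at least one of the inequalities on the $|c_a|$ is an equality. The same argument gives $b_{m-2}(X_R')=O(d^{m-2})$. Since $m-1=2t-4$, the theorem follows from~\eqref{eq:duality}.
\end{proof}

\begin{cor}\label{cor:main}
For each $t\ge4$, the bounds~\eqref{eq:main} hold for all large $d$. Moreover, let $B$ satisfy~\eqref{eq:B} with $|B|=t-1$, and let $\varepsilon>0$. There are positive constants $c$ and $C$ such that for all large $d$,
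\[
c\,d^{2t-5}\ \le\ b_0\bigl(U_\alpha^{B\cup\{d\}}\bigr)\ \le\ C\,d^{2t-5}
\]
for all but at most $\varepsilon d$ of the orders $\alpha\in\{0,\dots,d\}$.
\end{cor}

\begin{proof}
The upper bound in~\eqref{eq:main} is Theorem~\ref{thm:upper}. The lower bound follows by summing Theorem~\ref{thm:lower} over $d/3\le\alpha\le2d/3$. For the second assertion, we may assume that $\varepsilon<1$. By Theorem~\ref{thm:upper}, at most $\varepsilon d/2$ orders violate the upper bound when $C$ is large enough. By Theorem~\ref{thm:lower} with $\delta=\varepsilon/8$, at most $\varepsilon d/2$ orders violate the lower bound.
\end{proof}

\begin{remark}
We have not proved that $b_0(U_\alpha^A)=O(d^{2t-5})$ for every single order $\alpha$. For exceptional orders, our only bound is $O(d^{2t-4})$. Also, all of our supports omit some lattice points of their convex hulls. In one variable this is unavoidable: for $A=\{0,\dots,d\}$ the roots can be moved freely, and each $U_\alpha^A$ is connected.
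\end{remark}

\section{A sextic example}\label{sec:example}

We end with the case excluded by~\eqref{eq:B}, in which $B$ is an interval of integers. Here the patterns can be written down explicitly, and no largeness assumption on $d$ is needed.

\begin{pro}\label{prop:interval}
Let $A=\{0,1,\dots,n\}\cup\{d\}$ with $n\ge2$, and let $2n\le\alpha\le d-n$. Then
\[
b_0(U_\alpha^A)\ \ge\ 1+\frac1n\binom{\alpha-n-1}{n-1}\binom{d-\alpha-1}{n-1}.
\]
In particular, $U_\alpha^A$ is disconnected.
\end{pro}

\begin{proof}
Choose integers $m_1,\dots,m_n\ge2$ with sum $\alpha$, and $l_1,\dots,l_n\ge1$ with sum $d-\alpha$. The number of such choices is the product of the two binomial coefficients. Divide the $d$th roots of unity into consecutive blocks of sizes $m_1,l_1,\dots,m_n,l_n$, and pick points $e^{i\theta_1},\dots,e^{i\theta_{2n}}$ strictly between adjacent blocks. There is a polynomial $h$ of degree $n$ with
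\[
\Re h(e^{i\theta})=\pm\prod_{j=1}^{2n}\sin\frac{\theta-\theta_j}2 ,
\]
and we choose the sign so that $\Re h<0$ on the blocks of sizes $m_j$.

Let $g=1+\varepsilon h$ with $\varepsilon>0$ small. On $\TT$ we have $T_g=\varepsilon\,(2\Re h+\varepsilon|h|^2)$. Thus $g$ is saturated, and its endpoints tend to the $e^{i\theta_j}$ as $\varepsilon\to0$. None of these limits is a $d$th root of unity, so $f=z^d-g$ lies in $W_{n,d}$. As $g$ has no root in the closed disk,~\eqref{eq:ThetaDelta} shows that $\Theta(J)\to0$ for every arc $J$. By~\eqref{eq:nu}, $\nu(J)$ is then the number of $d$th roots of unity in $J$. Hence $f$ has the pattern $(m_1,l_1,\dots,m_n,l_n)$, and it has $\alpha$ roots in the disk by Lemma~\ref{lem:nu}. By Theorem~\ref{thm:rigid}, each component of $W_{n,d}$ accounts for at most $n$ of our choices.

To find one more component, take a linear polynomial $h$ such that $\Re h$ is negative at $\alpha$ of the $d$th roots of unity and positive at the others. The roots of $z^d-1-\varepsilon h$ are
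\[
\omega\bigl(1+\varepsilon h(\omega)/d+O(\varepsilon^2)\bigr),\qquad\omega^d=1 .
\]
For small $\varepsilon>0$, exactly $\alpha$ of them lie in the disk and none lies on $\TT$. The polynomial $1+\varepsilon h$ has degree less than $n$, so it is not saturated. By Theorem~\ref{thm:rigid}, we have found a new component.

Since $W_{n,d}$ is open, each of these components contains an element of $V_\alpha^A$. The result now follows from Lemma~\ref{lem:UV}.
\end{proof}

\begin{example}\label{ex:sextic}
Take $n=2$, $d=6$, and $\alpha=4$. For small $\varepsilon>0$, both
\[
f_1=z^6-\varepsilon z^2-1\qquad\text{and}\qquad f_2=z^6-\varepsilon\bigl(e^{-i\pi/6}z-\tfrac12\bigr)-1
\]
have four roots inside the unit circle and two outside it. The two outer roots of $f_1$ are near $1$ and $-1$, and its pattern is $(2,1,2,1)$. The two outer roots of $f_2$ are near $1$ and $e^{i\pi/3}$, and $z^6-f_2$ is not saturated. Perturb $f_1$ and $f_2$ slightly so that all four coefficients are nonzero. The resulting polynomials lie in different components of $U_4^{\{0,1,2,6\}}$. That is, along every path joining them through polynomials $c_6z^6+c_2z^2+c_1z+c_0$ with nonzero coefficients, the fourth and fifth roots have the same norm at some point. By the trinomial theorem of~\cite{TdW16}, no univariate example has fewer terms.
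\end{example}

\end{document}
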